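\documentclass{amsart}
\usepackage{hyperref,amsmath,amssymb}
\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Tournament regular representations of infinite groups]{Classification of the infinite groups with a tournament regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tournament regular representation (TRR) of a group is a Cayley tournament whose only automorphisms are the translations. The finite groups with a TRR were determined by Babai and Imrich in 1979, with a later correction by Godsil. We settle the problem for infinite groups of every cardinality. A group containing an involution cannot have a TRR. We prove that every other infinite group $G$ has one, and indeed has $2^{|G|}$ pairwise non-isomorphic ones.
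\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Groups and digraphs in this paper may have any cardinality. Given a subset $S$ of a group $G$, the \term{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and has an arc $x\to y$ whenever $yx^{-1}\in S$. Right multiplication embeds $G$ in $\Aut(\Cay(G,S))$ as a regular subgroup. When there are no further automorphisms, $\Cay(G,S)$ is called a \term{digraphical regular representation} (DRR) of $G$. Babai showed that all but five finite groups have a DRR~\cite{babai80}, and that every infinite group has one~\cite{babai78}.

The problem becomes harder when the digraph is required to be of a prescribed kind. A DRR with $S=S^{-1}$ is a \term{graphical regular representation} (GRR). The finite groups with a GRR were classified in work completed by Hetzel~\cite{Hetzel} and Godsil~\cite{Godsil81}. Leemann and de la Salle~\cite{LS1,LS2} extended the classification to finitely generated groups, where they also treated directed variants, and Sutherland~\cite{Sutherland} has recently extended it to all infinite groups. A DRR with $S\cap S^{-1}=\emptyset$ is an \term{oriented regular representation} (ORR). The finite groups with an ORR were classified by Morris and Spiga~\cite{MS}.

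Our subject is the remaining classical case. A \term{tournament} is a loopless digraph in which any two distinct vertices are joined by exactly one arc. Thus $\Cay(G,S)$ is a tournament precisely when $G\setminus\{1\}$ is the disjoint union of $S$ and $S^{-1}$, and we then call $S$ a \term{tournament set}.

\begin{definition}
A \term{tournament regular representation} (TRR) of $G$ is a digraph $\Cay(G,S)$, where $S$ is a tournament set and $\Aut(\Cay(G,S))=G$.
\end{definition}

No automorphism of a tournament can interchange two vertices, so the automorphism group of a tournament has no involutions. Moon~\cite{Moon} proved that every finite group of odd order is isomorphic to the automorphism group of some tournament. Babai and Imrich~\cite{BI} took up the question of which groups have a TRR. By their theorem, as corrected by Godsil~\cite{Godsil86}, the only finite groups of odd order without one are $C_3^2$ and $C_3^3$.

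Some infinite groups obviously have a TRR: the usual ordering of $\ZZ$ is an example. As far as we know, however, the problem has remained open for infinite groups in general, and even for finitely generated ones. We solve it completely.

\begin{theorem}\label{main}
An infinite group $G$ has a $\mathrm{TRR}$ if and only if it has no involutions. In that case $G$ has $2^{|G|}$ pairwise non-isomorphic $\mathrm{TRR}$s.
\end{theorem}

The number $2^{|G|}$ is the number of all subsets of $G$, so it cannot be increased. Together with the finite case, the theorem gives the following list.

\begin{corollary}\label{all}
A group, finite or infinite, has a $\mathrm{TRR}$ unless
\begin{description}
\item[(i)] it contains an involution; or
\item[(ii)] it is isomorphic to $C_3^2$ or to $C_3^3$.
\end{description}
None of the groups in {\bf (i)} or {\bf (ii)} has a $\mathrm{TRR}$.
\end{corollary}

We can also allow any number of orbits.

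\begin{corollary}\label{semi}
Let $G$ be an infinite semiregular permutation group on a set $\Omega$. Then $G$ is the full automorphism group of a tournament with vertex set $\Omega$ if and only if $G$ has no involutions.
\end{corollary}

The proof of Theorem~\ref{main} uses the axiom of choice. It does not depend on the finite case or on any of the other classifications mentioned above.

\section{Earlier work and preliminaries}\label{s:prelim}
Regular representations of infinite groups have usually been built from thin connection sets. In~\cite{LS1,LS2}, for instance, the connection set is finite and its elements are told apart by counting triangles. A tournament set must contain one of $g$ and $g^{-1}$ for every $g\ne1$, so we need a way of recovering information from a dense connection set.

We take this from Morris and Spiga~\cite[Section~3]{MS}. Their connection set contains a whole coset of a subgroup, apart from a small asymmetric set of omitted elements. By examining mutual neighbours they show that automorphisms respect the coset. The omitted elements then become visible, and their asymmetry forces them to be fixed. We do the same with the double cosets of a cyclic subgroup. We start from a tournament that is very regular on each double coset, and reverse the arcs belonging to a sparse set of elements, called \term{marks}. Mutual neighbours identify the cyclic subgroup, the subgroup identifies the marks, and together these generate the group. The idea of choosing generators by transfinite recursion, so that they carry a rigid digraph, goes back to Babai~\cite{babai78}.

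In order to treat rigidity and non-isomorphism together, we work with families of connection sets.

\begin{definition}
Let $\cS$ be a family of tournament sets of $G$. An \term{$\cS$-map} is an isomorphism $\Cay(G,S)\to\Cay(G,S')$ that fixes $1$, where $S,S'\in\cS$. A subset $X$ of $G$ is \term{recognisable} if $X^\varphi=X$ for every $\cS$-map $\varphi$, and an element $x$ is recognisable if $\{x\}$ is. The family $\cS$ is \term{rigid} if every $\cS$-map is the identity permutation.
\end{definition}

Any isomorphism of Cayley digraphs on $G$ can be composed with a translation so as to fix $1$. Hence the members of a rigid family give pairwise non-isomorphic TRRs. The next lemma is that of Nowitz and Watkins~\cite{NW}, adapted to families.

\begin{lemma}\label{NW}
Let $\cS$ be a family of tournament sets of $G$, let $\varphi$ be an $\cS$-map, and let $g\in G$. Then $x\mapsto (xg)^\varphi(g^\varphi)^{-1}$ is an $\cS$-map. Moreover:
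\begin{itemize}
\item[(a)] if $X$ is recognisable, then $(Xg)^\varphi=Xg^\varphi$;
\item[(b)] if $X$ and $Y$ are recognisable, then so are $XY$, $X^{-1}$ and $\langle X\rangle$;
\item[(c)] if $G$ is generated by recognisable elements, then $\cS$ is rigid.
\end{itemize}
\end{lemma}
\begin{proof}
The given map fixes $1$ and is the composition of $\varphi$ with two translations. It is therefore an $\cS$-map, and (a) follows. By (a), we have $(XY)^\varphi=\bigcup_{y\in Y}Xy^\varphi=XY$. Also, $g\in X^{-1}$ if and only if $1\in Xg$, and by (a) this holds if and only if $1\in Xg^\varphi$. Unions of recognisable sets are recognisable, so (b) holds. Applying (b) to singletons gives (c).
\end{proof}

A tournament set cannot be constant on a non-trivial double coset that equals its own inverse. Such double cosets come from square roots.

\begin{lemma}\label{selfinverse}
Let $H\le G$ and $g\in G$. If $HgH=Hg^{-1}H$, then some element of $Hg$ has its square in $H$.
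\end{lemma}
\begin{proof}
If $g^{-1}=hgh'$ with $h,h'\in H$, then $(hg)^2=h(h')^{-1}$.
\end{proof}

A set of vertices of a tournament is \term{acyclic} if it contains no directed cycle. Equivalently, it contains no directed triangle, or again, it is linearly ordered by $\to$. For a tournament set $S$ and $g\in G$, we write
\[
T_S(g):=\{v\in G\mid g\to v\to 1\}=\{v\in G\mid vg^{-1}\in S,\ v^{-1}\in S\}.
\]
An $\cS$-map $\varphi:\Cay(G,S)\to\Cay(G,S')$ takes $T_S(g)$ onto $T_{S'}(g^\varphi)$.

\section{Constructing TRRs from a subgroup of prime order}\label{s:finite}
This section deals with a class of groups that includes all infinite periodic groups without involutions.

\begin{notation}\label{not:finite}
Let $G$ be a group of infinite cardinality $\kappa$ that has no involutions, and in which every element has only finitely many square roots. Suppose that $G$ has a subgroup $H$ of prime order. We write $[g]:=HgH$.
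\end{notation}

We have $|H|\ge3$, and $[g]\ne[g]^{-1}$ for every $g\notin H$. Indeed, an element whose square is in $H$ has finite, and hence odd, order. It is therefore a power of its square and lies in $H$, so Lemma~\ref{selfinverse} applies.

We first show that every small set has a translate in general position.

\begin{lemma}\label{generic}
Assume Notation~$\ref{not:finite}$, and let $X$ and $W$ be subsets of $G$ of cardinality less than $\kappa$. There is $v\in G$ such that, for all $x,x'\in X$:
\begin{itemize}
\item[(a)] $vx\notin W$;
\item[(b)] $[vx]^{-1}\ne[vx']$;
\item[(c)] if $[x]\ne[x']$, then $[vx]\ne[vx']$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (a) excludes at most $|W||X|<\kappa$ elements. If (b) fails, then $(vx)^{-1}=hvx'h'$ for some $h,h'\in H$, and so $(vxh)^2=(x'h')^{-1}xh$. For each quadruple $(x,x',h,h')$ this equation has finitely many solutions $v$. Thus (b) also excludes fewer than $\kappa$ elements.

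It remains to see that $\kappa$ elements satisfy (c). Put $Z:=\cent GH$. Suppose that $[x]\ne[x']$ and $vx'=hvxh'$, with $h,h'\in H$. Then
\[
v^{-1}hv=x'(xh')^{-1}.
\]
Here $h\ne1$ and $v\notin Z$, since otherwise $x'=hxh'$. As $|H|$ is prime, $\cent Gh=Z$, so the solutions $v$ for a given quadruple lie in one coset of $Z$. Hence (c) holds throughout $Z$, and fails for at most $|X|^2|H|^2|Z|$ elements. The first fact suffices if $|Z|=\kappa$, and the second if $|Z|<\kappa$.
\end{proof}

\begin{prop}\label{prop:finite}
A group as in Notation~$\ref{not:finite}$ has a rigid family of $2^\kappa$ tournament sets.
\end{prop}
\begin{proof}
We construct a set $M$ of marks by recursion, and along the way we declare some double cosets other than $H$ to be \emph{positive}, \emph{negative} or \emph{reserved}. It is understood that the inverse of a positive double coset is negative and conversely, and that the inverse of a reserved double coset is reserved.

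Choose a list $(g_\xi,y_\xi,y'_\xi)_{\xi<\kappa}$ in which every triple of elements of $G\setminus H$ occurs infinitely often. To begin, choose $m_0\in G\setminus H$, make it a mark, and declare $[m_0]$ positive. Stage $\xi$ consists of the three steps below. In each step, $M'$ denotes the set of marks chosen so far, and Lemma~\ref{generic} is applied with $W$ equal to the union of $H$ and all double cosets declared so far.

\smallskip
\noindent\textsc{Step A.} If $g_\xi\in\langle M'\rangle$, do nothing. Otherwise, obtain $v$ from the lemma with $X:=\{1,g_\xi\}(M'\cup\{1\})^{-1}$. Declare $[vx]$ positive for every $x\in X$, and make $v$ and $vg_\xi$ marks.

\smallskip
\noindent\textsc{Step B.} Obtain $u_\xi$ from the lemma with $X:=\{1,y_\xi^{-1},(y'_\xi)^{-1}\}$. Declare $[u_\xi]$ negative, and declare $[u_\xi y_\xi^{-1}]$ and $[u_\xi(y'_\xi)^{-1}]$ positive.

\smallskip
\noindent\textsc{Step C.} Obtain $w_\xi$ from the lemma with $X:=\{1,m_0\}\cup (M')^{-1}$. Declare $[w_\xi m_0]$ reserved, and declare $[w_\xi x]$ positive for every other $x\in X$. Make $w_\xi$ a mark.

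\smallskip
Each step adds at most two marks and declares at most $4|M'|+6$ double cosets, all of them finite. So during stage $\xi$ the sets $X$ and $W$ are finite if $\xi$ is finite, and have cardinality at most $|\xi|$ otherwise. The lemma is therefore applicable. The declarations do not conflict with earlier ones, by (a). They do not conflict with each other, by (b) and (c). In Step~C this uses the fact that $[m_0]$ is positive, while $[m^{-1}]$ is negative for every $m\in M'$.

Distinct marks lie in distinct positive double cosets, again by (a) and (c). The only marks in a double coset declared at a given step are marks chosen at that step. Moreover, Step~A ensures that $\langle M\rangle$ contains $G\setminus H$, so $\langle M\rangle=G$.

After the recursion, make one member of each remaining pair $\{[g],[g]^{-1}\}$ with $g\notin H$ positive, and fix a tournament set $S_H$ of $H$. Let $\cS$ consist of the sets
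\[
S:=S_H\cup(P\setminus M)\cup M^{-1},
\]
where $P$ is the union of all the positive double cosets and of one member of each reserved pair. These are tournament sets. There are $\kappa$ reserved pairs, so $|\cS|=2^\kappa$.

\smallskip
\noindent\textsc{Claim 1:} If the mark $m'$ was chosen before the step at which the mark $m$ was chosen, then $m'\to m$ for every $S\in\cS$.

\smallskip
\noindent\textit{Proof of Claim 1:} The double coset $[m(m')^{-1}]$ was declared positive when $m$ was chosen, so we need only check that $m(m')^{-1}$ is not a mark of that step. It differs from $m$, as $m'\ne1$. If it were the other mark of a Step~A, then $m'=g_\xi^{\pm1}$, contrary to $g_\xi\notin\langle M'\rangle$.~$_\blacksquare$

\smallskip
Consequently $\to$ well-orders $M$. This well-ordering is independent of $S$, except possibly for the order of the two consecutive marks chosen in each Step~A.

\smallskip
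\noindent\textsc{Claim 2:} The sets $H$ and $M$ are recognisable.

\smallskip
\noindent\textit{Proof of Claim 2:} Let $S\in\cS$. For distinct vertices $x,y,y'$, put
\[
E(x;y,y'):=\{v\in G\mid v\to x,\ y\to v,\ y'\to v\}.
\]
Call $\{x,y,y'\}$ \emph{tight} if none of $E(x;y,y')$, $E(y;x,y')$ and $E(y';x,y)$ contains infinitely many pairwise disjoint directed cycles. Isomorphisms preserve tightness.

Let $y,y'$ be distinct elements of $H\setminus\{1\}$, and let $v\notin H$. Then $v\in E(1;y,y')$ if and only if $v\notin S$ and the two distinct elements $vy^{-1}$ and $v(y')^{-1}$ of $[v]$ are in $S$. If $[v]\not\subseteq P$, then $[v]$ has at most one element in $S$. If $[v]\subseteq P$, then $[v]\setminus S=[v]\cap M$, and this set has at most one element. Therefore
\begin{equation}\label{eq:M}
E(1;y,y')\setminus H=M.
\end{equation}
Since $M$ is acyclic and $H$ is finite, it follows by translation that every three-element subset of a right coset of $H$ is tight.

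Any other three-element set has a vertex whose right $H$-coset contains neither of the other two. After a translation, the set is $\{1,y,y'\}$ with $y,y'\notin H$. For each of the infinitely many $\xi$ with $(y_\xi,y'_\xi)=(y,y')$, Step~B gives $Hu_\xi\subseteq E(1;y,y')$. These cosets are distinct, and each contains the directed cycle $u_\xi\to su_\xi\to s^2u_\xi\to\cdots$, where $s\in S_H$. So $\{1,y,y'\}$ is not tight.

Thus $H$ is the union of the tight sets containing $1$, and is recognisable. By Eq.~\eqref{eq:M}, so is $M$.~$_\blacksquare$

\smallskip
Let $\varphi:\Cay(G,S)\to\Cay(G,S')$ be an $\cS$-map. It induces an isomorphism between the two well-orderings of $M$. Each of $m_0$ and the $w_\xi$ has the same ordinal position in both, and so is fixed by $\varphi$. These elements are therefore recognisable, and by Lemma~\ref{NW} so is each $w_\xi m_0$. Hence $S$ and $S'$ agree on every reserved double coset, that is, $S=S'$. Now $\varphi$ induces an automorphism of the well-ordered set $M$, and so fixes every mark. Since $M$ generates $G$, Lemma~\ref{NW}(c) shows that $\cS$ is rigid.
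\end{proof}

\section{Constructing TRRs from an element of infinite order}\label{s:infinite}
When $G$ is not periodic, an element may have as many as $|G|$ square roots, and the proof of Lemma~\ref{generic} breaks down. The construction in this section makes no use of general position.

\begin{notation}\label{not:infinite}
Let $G$ be a group without involutions, let $c\in G$ have infinite order, and put $C:=\langle c\rangle$. Let $K$ be the subgroup of those $g\in G$ for which $g^{-1}c^kg=c^l$ for some non-zero integers $k$ and $l$. Setting $q(g):=l/k$ defines a homomorphism $q:K\to\mathbb{Q}^*$ that is trivial on $C$. Put
\[
R:=\{g\in K\mid q(g)<0\},\qquad D:=G\setminus(C\cup R).
\]
Choose $t\in R$ if $R\ne\emptyset$, and put $t:=1$ otherwise.
\end{notation}

In this section, double cosets are double cosets of $C$. Both $R$ and $D$ are inverse-closed unions of double cosets, and the product of two elements of $R$ is never in $R$.

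\subsection{The double cosets}
The absence of involutions enters through the following lemma.

\begin{lemma}\label{height}
Assume Notation~$\ref{not:infinite}$.
\begin{itemize}
\item[(a)] If $g^2\in C$, then $g\in K$ and $q(g)=1$. In particular, no double coset in $R$ is its own inverse.
\item[(b)] There is a function $h:D\to\frac12\ZZ$ such that $h(g^{-1})=-h(g)$ for all $g\in D$, and such that for each $g\in D$ there are coprime positive integers $r$ and $s$ with
\begin{equation}\label{eq:height}
h(c^igc^j)=h(g)+ri+sj\qquad\textrm{for all }i,j\in\ZZ.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
If $g\ne1$ and $g^2=c^k$, then $k\ne0$ because $g$ is not an involution. As $g$ centralises $c^k$, we get $g\in K$ and $q(g)=1$. The rest of (a) follows from Lemma~\ref{selfinverse}.

For (b), consider a pair $\{\Delta,\Delta^{-1}\}$ of double cosets in $D$, and let $g\in\Delta$. If $g\in K$, write $q(g)=r/s$ with $r$ and $s$ positive and coprime. Otherwise put $r:=s:=1$. A relation $c^igc^j=g$ with $(i,j)\ne(0,0)$ forces $g\in K$ and $q(g)=-j/i$, and hence $ri+sj=0$. So, once $h(g)$ is chosen, Eq.~\eqref{eq:height} defines $h$ unambiguously on $\Delta$.

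If $\Delta\ne\Delta^{-1}$, take $h(g):=0$, and put $h(x^{-1}):=-h(x)$ for $x\in\Delta$. Then Eq.~\eqref{eq:height} holds on $\Delta^{-1}$ with $r$ and $s$ interchanged. If $\Delta=\Delta^{-1}$, then by Lemma~\ref{selfinverse} we may choose $g$ with $g^2=c^k$ for some $k$. By (a), $r=s=1$. Take $h(g):=k/2$. The inverse of $c^igc^j$ is $c^{-j-k}gc^{-i}$, at which $h$ takes the value $-k/2-i-j$, as required.
\end{proof}

We fix such a function, and call $h(g)$ the \term{height} of $g$. As $r$ and $s$ are coprime, the heights occurring in $CgC$ are exactly the elements of $h(g)+\ZZ$. Put
\[
Z:=\{g\in D\mid |h(g)|\le 1/2\}.
\]

\begin{lemma}\label{free}
If $|G:C|$ is infinite, then $|Z|=|G|$.
\end{lemma}
\begin{proof}
Every double coset in $D$ is countable and meets $Z$, and $R\subseteq t^{-1}(C\cup D)$. This gives the result when $G$ is uncountable. It remains to show that $Z$ is infinite.

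Suppose that $Z$ is finite. Then $D$ contains only finitely many double cosets. Also $D\subseteq K$, because for $g\in Z\setminus K$ the elements $c^igc^{-i}$ would be distinct members of $Z$. Each double coset in $K$ is a finite union of left cosets of $C$, since $g^{-1}c^kg\in C$ implies $c^kgC=gC$. So $C\cup D$, and then $G$, is covered by finitely many left cosets of $C$, a contradiction.
\end{proof}

\subsection{The connection sets}\label{ss:sets}
Put $G_0:=\langle c,t\rangle$. As long as $G_\alpha\ne G$, choose $g_\alpha\in D\setminus G_\alpha$ and put $G_{\alpha+1}:=\langle G_\alpha,g_\alpha\rangle$. Such a choice is possible, because $g\in R\setminus G_\alpha$ implies $tg\in D\setminus G_\alpha$. Take unions at limit ordinals, and stop on reaching $G$. The \term{rank} of $g\in G\setminus G_0$ is the ordinal $\alpha$ with $g\in G_{\alpha+1}\setminus G_\alpha$. It is unchanged by inversion, and by multiplication on either side by elements of $G_0$. We count limit ordinals as even, so that $\alpha$ and $\alpha+1$ always have opposite parities.

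Consider a pair $\{\Delta,\Delta^{-1}\}$ of double cosets in $D\setminus G_0$, whose elements have rank $\alpha$. Let $\ell\in\{1,2,3,4\}$ be determined by the conditions
\begin{itemize}
\item $\ell$ and $\alpha$ have the same parity; and
\item $\ell\ge3$ if and only if $g_\alpha\in\Delta\cup\Delta^{-1}$.
\end{itemize}
Choose one element of $\Delta\cup\Delta^{-1}$ of height $-4\ell$ or $-4\ell-1/2$, and call it a mark with \term{label} $\ell$. Let $M_\ell$ be the set of all marks with label $\ell$. Let $M$ be the union of $M_1,\ldots,M_4$, together with $t$ if $R\ne\emptyset$.

By Lemma~\ref{height}(a), we can partition $R$ into two unions of double cosets $R^+$ and $R^-=(R^+)^{-1}$. We do this so that $t\in R^-$ if $R\ne\emptyset$. For each subset $Z^+$ of $Z$ that contains exactly one of $z$ and $z^{-1}$ for every $z\in Z$, put
\begin{align*}
B&:=\{c^i\mid i<0\}\cup R^+\cup Z^+\cup\{g\in D\mid h(g)\ge1\},\\
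S&:=(B\setminus M^{-1})\cup M.
\end{align*}
Then $B$ is a tournament set containing $M^{-1}$, so $S$ is a tournament set. Let $\cS$ be the family of sets $S$ obtained as $Z^+$ varies. For $S\in\cS$ and $g\in D$, we have
\begin{equation}\label{eq:window}
g\in S\ \textrm{ if }h(g)\ge17,\qquad\qquad g\notin S\ \textrm{ if }h(g)\le-17.
\end{equation}
Thus large positive powers of $c$ move elements of $D$ into $S$, but move elements of $C$ out of $S$. This difference is what will single out $C$.

\subsection{Rigidity}
We recognise in turn the generators of $G_0$, the sets $M_\ell$, and the subgroups $G_\alpha$.

\begin{lemma}\label{rec-c}
The elements $c$ and $t$, and the set $D$, are recognisable.
\end{lemma}
\begin{proof}
Let $S\in\cS$ and put $N:=C\cup R^-$. From the definition of $S$ and Eq.~\eqref{eq:window}, for each $v\in G$ and all sufficiently large $i$ we have
\begin{equation}\label{eq:N}
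c^iv\notin S\ \textrm{ if }v\in N,\qquad\qquad c^iv\in S\ \textrm{ if }v\notin N.
\end{equation}

\smallskip
\noindent\textsc{Claim:} The set $T_S(g)$ is finite if $g\in\{c^{34},c^{35}\}$, and is infinite if $g\notin C$.

\smallskip
\noindent\textit{Proof of the Claim:} Let $k\ge34$ and $v\in T_S(c^k)$, so that $v\notin S$ and $vc^{-k}\in S$. If $v\in D$, then $h(v)<17$ and so $h(vc^{-k})<-17$, contrary to Eq.~\eqref{eq:window}. If $v\in R$, then $v$ and $vc^{-k}$ lie in one double coset, so one of them is $t$ or $t^{-1}$. If $v=c^i$, then $0<i<k$. Hence $T_S(c^k)$ is finite.

Now suppose that $T_S(g)$ is finite. If $v\in N$ and $vg^{-1}\notin N$, then Eq.~\eqref{eq:N} gives $c^iv\in T_S(g)$ for all large $i$, which is impossible. Therefore $Ng^{-1}\subseteq N$, and in particular $g^{-1},g^{-2}\in N$. If $g\notin C$, then $g\in R$. It follows that $g^{-2}\notin R$, so $g^{-2}\in C$. This contradicts Lemma~\ref{height}(a).~$_\blacksquare$

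\smallskip
By the claim, every $\cS$-map takes $c^{34}$ and $c^{35}$ into $C$. Let $\varphi$ be an $\cS$-map. The first assertion of Lemma~\ref{NW} now shows that $(c^{34}x)^\varphi$ and $(c^{35}x)^\varphi$ lie in $Cx^\varphi$, for every $x\in G$. Since $c^{34}$ and $c^{35}$ generate $C$, we obtain $C^\varphi\subseteq C$. The same holds for $\varphi^{-1}$, so $C^\varphi=C$. For every $S\in\cS$ we have $c^i\to c^j$ if and only if $i>j$. As $\varphi$ fixes $1$, it fixes $C$ pointwise.

Thus $(c^iv)^\varphi=c^iv^\varphi$ for all $i$ and $v$, and Eq.~\eqref{eq:N} shows that $N$ is recognisable. Hence so are $R^-=N\setminus C$, its inverse $R^+$, and $D$. Finally, if $R\ne\emptyset$, then $S\cap R^-=\{t\}$ for every $S\in\cS$, so $t$ is recognisable.
\end{proof}

\begin{lemma}\label{rec-marks}
Each of $M_1,\ldots,M_4$ is recognisable.
\end{lemma}
\begin{proof}
For $S\in\cS$ and $g\in D$, put
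\[
\Pi_S(g):=\{(i,j)\in\ZZ^2\mid c^igc^j\in S\}=\{(i,j)\in\ZZ^2\mid c^{-j}\to c^ig\}.
\]
If $\varphi:\Cay(G,S)\to\Cay(G,S')$ is an $\cS$-map, then $g^\varphi\in D$ and $\Pi_{S'}(g^\varphi)=\Pi_S(g)$, by Lemmas~\ref{NW} and~\ref{rec-c}. So it suffices to decide whether $g\in M_\ell$ from the set $\Pi_S(g)$ alone.

Let $r$ and $s$ be as in Eq.~\eqref{eq:height}. By Eq.~\eqref{eq:window}, all large positive multiples of $(i,j)$ belong to $\Pi_S(g)$ if $ri+sj>0$, and none of them does if $ri+sj<0$. For two different pairs of coprime positive integers, the corresponding linear forms take opposite signs at some $(i,j)$. Hence $\Pi_S(g)$ determines $(r,s)$. It therefore determines
\[
L:=\{ri+sj\mid(i,j)\in\Pi_S(g)\}=\{h(x)-h(g)\mid x\in S\cap CgC\}.
\]
Let $\gamma$ be the difference between the two smallest elements of $L$.

Every element of $CgC$ with height in the interval $[1,3]$ lies in $S$. An element of $CgC$ of height less than $-1/2$ lies in $S$ if and only if it is a mark, and $CgC$ contains at most one mark. So $\gamma\le2$ if $CgC$ contains no mark, and $4\ell\le\gamma\le4\ell+2$ if it contains a mark with label $\ell$. In the latter case, the mark is the unique element of least height in $S\cap CgC$. We conclude that $g\in M_\ell$ if and only if $(0,0)\in\Pi_S(g)$, $\min L=0$ and $4\ell\le\gamma\le4\ell+2$.
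\end{proof}

\begin{prop}\label{prop:infinite}
Assume Notation~$\ref{not:infinite}$. The family $\cS$ of Section~$\ref{ss:sets}$ is rigid. If $|G:C|$ is infinite, then $|\cS|=2^{|G|}$.
\end{prop}
\begin{proof}
Let $O$ be the set of elements of odd rank, and put $Y:=M_1\cup M_3$. Then $O\cap D=C(Y\cup Y^{-1})C$ and $t(O\cap R)\subseteq O\cap D$. Hence
\[
O=G_0(Y\cup Y^{-1})G_0.
\]
By Lemmas~\ref{NW},~\ref{rec-c} and~\ref{rec-marks}, both $G_0$ and $O$ are recognisable.

We show by induction that every $G_\alpha$ is recognisable. Limit stages are immediate, so suppose that $G_\alpha\ne G$ is recognisable. Let $A$ be the set of elements of $G\setminus G_\alpha$ whose rank has the same parity as $\alpha$. This set is recognisable. We claim that an element $g\in A$ has rank $\alpha$ if and only if
\begin{equation}\label{eq:parity}
O\setminus(G_\alpha\cup G_\alpha g)=Og\setminus(G_\alpha\cup G_\alpha g).
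\end{equation}
Suppose that $g$ has rank $\alpha$, and let $v\notin G_\alpha\cup G_\alpha g$. Neither $v$ nor $vg^{-1}$ is in $G_\alpha$, and $g\in G_{\alpha+1}$. So $v$ and $vg^{-1}$ have equal ranks, and Eq.~\eqref{eq:parity} holds. Otherwise $g$ has rank at least $\alpha+2$. Then $v:=g_{\alpha+1}$ lies outside $G_\alpha\cup G_\alpha g$ and has rank $\alpha+1$, while $vg^{-1}$ has the same rank as $g$. Exactly one of $v$ and $vg^{-1}$ is in $O$, so Eq.~\eqref{eq:parity} fails. This proves the claim. By Lemma~\ref{NW}(a), the set of elements $g\in A$ satisfying Eq.~\eqref{eq:parity} is recognisable. Hence $G_{\alpha+1}$ is recognisable.

The recognisable set $(M_3\cup M_4)\cap(G_{\alpha+1}\setminus G_\alpha)$ consists of a single element $m_\alpha$, which lies in $Cg_\alpha C$ or in $Cg_\alpha^{-1}C$. Therefore $c$, $t$ and the $m_\alpha$ are recognisable elements that generate $G$. By Lemma~\ref{NW}(c), $\cS$ is rigid. Finally, $S\cap Z=Z^+$, so the last assertion follows from Lemma~\ref{free}.
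\end{proof}

Propositions~\ref{prop:finite} and~\ref{prop:infinite} already provide a TRR for every infinite group without involutions. For the count in Theorem~\ref{main}, one group needs separate attention.

\section{The infinite cyclic group}\label{s:Z}
In this section we use additive notation, so that $\cS$-maps fix $0$.

\begin{prop}\label{prop:Z}
The group $\ZZ$ has a rigid family of $2^{\aleph_0}$ tournament sets.
\end{prop}
\begin{proof}
For each infinite subset $I$ of $\{10,10^2,10^3,\ldots\}$, put
\[
A:=I\cup 2I,\qquad F:=A\cup(A+1),\qquad S:=(\{1,2,3,\ldots\}\setminus F)\cup(-F).
\]
Let $\cS$ be the family of these $2^{\aleph_0}$ tournament sets. For $x<y$, we have $x\to y$ unless $y-x\in F$.

Directly from the definition, $T_S(1)=A\cup(1-A)$. The distance between an element of $A$ and an element of $1-A$ has last decimal digit $9$, so it is not in $F$. The distance between two elements of $A$ is a multiple of $10$ whose last non-zero digit is $8$ or $9$, unless the two elements are $n$ and $2n$ for some $n\in I$. So the tournament on $T_S(1)$ arises from the usual ordering by reversing the pairs $\{n,2n\}$ and $\{1-2n,1-n\}$, for $n\in I$. These are disjoint pairs of consecutive elements of $T_S(1)$. Hence $T_S(1)$ is acyclic.

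If $|g|\ge2$ and $n\in I$ is sufficiently large, then $n-g$, $n+1-g$ and $2n-g$ are positive and lie outside $F$. So $T_S(g)$ contains the directed triangle $n\to n+1\to2n\to n$. As $-1\notin S$, the generator $1$ is the only $g\in S$ for which $T_S(g)$ is acyclic. It is therefore recognisable, and Lemma~\ref{NW}(c) applies.
\end{proof}

\section{Proofs of Theorem~\ref{main} and its corollaries}\label{s:conclusion}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We saw in Section~\ref{s:intro} that a group with an involution has no TRR. Let $G$ be an infinite group without involutions. It suffices to find a rigid family of $2^{|G|}$ tournament sets.

Suppose that $G$ is periodic. Every element has odd order, so every square root of $g$ lies in the finite group $\langle g\rangle$. Also $G$ has a subgroup of prime order, and Proposition~\ref{prop:finite} applies.

If $G$ is not periodic and has no cyclic subgroup of finite index, then Proposition~\ref{prop:infinite} applies.

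Finally, suppose that $G$ has an infinite cyclic subgroup of finite index. Such a group has a finite normal subgroup $F$ with $G/F$ infinite cyclic or infinite dihedral; see~\cite[Section~5]{SW}. In the dihedral case $G$ would have a finite subgroup of even order, so $G/F\cong\ZZ$. Every element of $G$ then has at most $|F|$ square roots. If $F\ne1$ we use Proposition~\ref{prop:finite}, and if $F=1$ we use Proposition~\ref{prop:Z}.
\end{proof}

Corollary~\ref{all} follows from Theorem~\ref{main} and the finite classification~\cite{BI,Godsil86} stated in Section~\ref{s:intro}.

\begin{proof}[Proof of Corollary~$\ref{semi}$]
Only sufficiency needs proof. Let $\Gamma$ be one of the TRRs of $G$ obtained in the preceding proof. It contains a directed cycle. This was seen in the proofs of Propositions~\ref{prop:finite} and~\ref{prop:Z}. In the remaining case $D\ne\emptyset$ by Lemma~\ref{free}, so Eq.~\eqref{eq:window} gives $v\in D$ with $v\notin S$ and $vc\in S$, and then $1\to c^{-1}\to v\to1$.

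Call a set $U$ of vertices a \emph{module} if every vertex outside $U$ sends arcs either to all of $U$ or to none of $U$. A union of modules with a common vertex is a module. A directed triangle with two vertices in a module lies entirely in that module, so the union of two intersecting acyclic modules is acyclic. It follows that there is a largest acyclic module $U$ of $\Gamma$ containing $1$, and that $U\ne G$. For $u\in U$, the set $Uu$ is the largest acyclic module containing $u$, so $Uu=U$. The permutation that multiplies the elements of $U$ by $u$ on the right, and fixes all other vertices, is then an automorphism of $\Gamma$ with a fixed vertex. Hence $u=1$. So every acyclic module of $\Gamma$ has at most one vertex.

Identify $\Omega$ with $G\times I$, where $G$ acts on the first coordinate by right multiplication, and well-order $I$. Define a tournament on $\Omega$ by letting $(x,i)\to(y,j)$ if $x\to y$ in $\Gamma$, or if $x=y$ and $i<j$. It is preserved by $G$. Each of its acyclic modules projects to an acyclic module of $\Gamma$, so its maximal acyclic modules are the sets $\{x\}\times I$. An automorphism therefore permutes these sets and induces an automorphism of $\Gamma$. After composing with an element of $G$, it preserves each of the well-ordered sets $\{x\}\times I$, and so is the identity.
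\end{proof}

\begin{thebibliography}{99}
\bibitem{babai78} L.~Babai, Infinite digraphs with given regular automorphism groups, \textit{J. Combin. Theory Ser. B} \textbf{25} (1978), 26--46.

\bibitem{babai80} L.~Babai, Finite digraphs with given regular automorphism groups, \textit{Period. Math. Hungar.} \textbf{11} (1980), 257--270.

\bibitem{BI} L.~Babai and W.~Imrich, Tournaments with given regular group, \textit{Aequationes Math.} \textbf{19} (1979), 232--244.

\bibitem{Godsil81} C.~D.~Godsil, GRRs for nonsolvable groups, in \textit{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, 1981, 221--239.

\bibitem{Godsil86} C.~D.~Godsil, Tournaments with prescribed regular automorphism group, \textit{Aequationes Math.} \textbf{30} (1986), 55--64.

\bibitem{Hetzel} D.~Hetzel, \textit{\"Uber regul\"are graphische Darstellung von aufl\"osbaren Gruppen}, Diplomarbeit, Technische Universit\"at Berlin, 1976.

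\bibitem{LS1} P.-H.~Leemann and M.~de la Salle, Cayley graphs with few automorphisms, \textit{J. Algebraic Combin.} \textbf{53} (2021), 1117--1146.

\bibitem{LS2} P.-H.~Leemann and M.~de la Salle, Cayley graphs with few automorphisms: the case of infinite groups, arXiv:2010.06020.

\bibitem{Moon} J.~W.~Moon, Tournaments with a given automorphism group, \textit{Canad. J. Math.} \textbf{16} (1964), 485--489.

\bibitem{MS} J.~Morris and P.~Spiga, Classification of finite groups that admit an oriented regular representation, \textit{Bull. Lond. Math. Soc.} \textbf{50} (2018), 811--831; arXiv:1707.05105.

\bibitem{NW} L.~A.~Nowitz and M.~E.~Watkins, Graphical regular representations of non-abelian groups, I, \textit{Canad. J. Math.} \textbf{24} (1972), 993--1008.

\bibitem{SW} P.~Scott and C.~T.~C.~Wall, Topological methods in group theory, in \textit{Homological Group Theory}, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 137--203.

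\bibitem{Sutherland} A.~J.~Sutherland, Watkins's conjecture holds for all infinite groups, arXiv:2610.01049 (2026).
\end{thebibliography}

\end{document}
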